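\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mls}{\mathscr}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

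\title{Point objects and a gap for self-extensions on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, the point objects in the (twisted) derived category of a torsor under a $d$-dimensional abelian variety are characterized by the dimension of $\Ext^1(F,F)$ alone. We determine the optimal bound: for $d\geq2$, every other nonzero complex has $\dim\Ext^1(F,F)\geq d+e$, where $e$ is the least dimension $\geq 2$ of an abelian subvariety.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of arbitrary characteristic, an abelian variety $A/k$ of dimension $d\geq 1$ with dual $A^t$, an $A$-torsor $X$, and a class $\alpha\in\Br(X)$. We write $D(X,\alpha)$ for the bounded derived category of $\alpha$-twisted coherent sheaves, omitting $\alpha$ when it is zero, and we put
$$
\ext^1(F):=\dim_k\Ext^1(F,F).
$$

Let $i:Z\hookrightarrow X$ be a torsor under an abelian subvariety $H\subset A$. A twisted vector bundle $\mls E$ on $Z$ is \emph{semi-homogeneous} if, over $\bar k$, each translation $t_a$ with $a\in H(\bar k)$ lifts to an automorphism $\sigma$ of the $\Gm$-gerbe of $\alpha|_Z$ such that $\sigma^*\mls E\simeq\mls E$. For $\alpha=0$ this is Mukai's condition that $t_a^*\mls E\simeq\mls E\otimes\mls L$ for some line bundle $\mls L$. We call an object \emph{standard} if it is isomorphic to $i_*\mls E[r]$, with $r\in\mathbf Z$ and $\mls E$ geometrically simple and semi-homogeneous.

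For $\alpha=0$ and $k$ of characteristic $0$, de Jong and Olsson \cite[1.1]{dJO} proved that $F$ is standard if and only if
\begin{equation*}
\Ext^{<0}(F,F)=0,\qquad \End(F)=k,\qquad \ext^1(F)\leq d.\tag{$*$}
\end{equation*}
We remove the first two conditions and the assumption on $k$, and we replace the third condition by the optimal one. If $d\geq2$, let $e(A)$ be the least dimension of an abelian subvariety of $A$, defined over $k$, of dimension at least $2$. If $d=1$, let $e(A)=1$.

\begin{thm}\label{T:main}
For a nonzero object $F\in D(X,\alpha)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\ext^1(F)<d+e(A)$.
\item[(b)] $\ext^1(F)=d$.
\item[(c)] $F$ is standard.
\end{enumerate}
The bound in {\rm (a)} is optimal: on every abelian variety $A$ there is an untwisted coherent sheaf $F$ with $\ext^1(F)=d+e(A)$.
\end{thm}

\begin{rem}
Thus $\ext^1(F)\geq d$ for every nonzero complex, and the value $d+1$ does not occur when $d\geq2$. If $A$ is simple then every nonzero complex which is not standard has $\ext^1(F)\geq2d$. Optimality is asserted only for $X=A$ and $\alpha=0$.
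\end{rem}

\begin{rem}
The closest earlier results, besides \cite{dJO}, are the following. In any characteristic, the inequality $\ext^1\geq d$ and its case of equality are due to Mukai for simple vector bundles \cite[3.16 and 5.8]{Mukai} and to Lane for simple sheaves \cite[1.3]{Lane}. Li \cite{Li} extended the characterization $(*)$ to arbitrary $\alpha$ in characteristic $0$. Both \cite{Lane} and \cite{Li} raise the case of positive characteristic. On an abelian surface, Polishchuk \cite[4.1]{Pol2} shows that $\ext^1$ of a nonzero complex is even and positive, which is the numerical gap for $d=2$ and $\alpha=0$.
\end{rem}

\subsection{Idea of the proof}
As in \cite{Mukai} and \cite{dJO}, we study the stabilizer of $F$ under an abelian variety $G$ of dimension $2d$, equal to $A\times A^t$ when $\alpha=0$. The stabilizer has dimension $d-c$ with $c\geq0$. Without $(*)$ we have no moduli space containing $F$, so we count equations instead: the identity of $F$ extends to an isomorphism $F\to gF$ along a locus cut out by $\ext^1(F)$ equations. This gives $\ext^1(F)\geq d+c$. The integer $c$ is the dimension of an abelian subvariety of $A$, so it remains to treat $c\leq1$.

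In that case a twisted Fourier--Mukai equivalence turns $F$ into a complex $M$ on $C\times\bA^n$ supported on $C\times\{0\}$, where $C$ is a point or an elliptic curve. The main new point is to exploit the action of $\SL_n$ on this model, which is not visible on $X$. If $\ext^1(M)<2d$, the same count of equations forces $M$ to be invariant under a maximal torus of $\SL_n$. A count of weights in $\Ext^1(M,M)$ then shows that $M$ is a shift of a simple sheaf on $C$.

Sections \ref{S:fam} and \ref{S:stab} contain the count of equations and the study of stabilizers. The reduction to $C\times\bA^n$ is in section \ref{S:mod}, and sections \ref{S:tori} and \ref{S:loc} treat this model. The theorem is proved in section \ref{S:proof}.

\section{Families of complexes}\label{S:fam}

In sections \ref{S:fam}--\ref{S:loc} the field $k$ is algebraically closed unless we say otherwise, and points are $k$-points. Functors applied to complexes are derived. If an operator $\theta$ acts locally finitely on a vector space $U$, then $U_w$ denotes its generalized eigenspace for $w\in k$.

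\begin{pg}
Let $W$ be a smooth quasi-projective variety, let $\alpha\in\Br(W)$, and let $F\in D(W,\alpha)$ have proper support. A \emph{family} over a smooth variety $T$ is an object $\mls F\in D(W\times T,\alpha)$ whose support is proper over $T$. The complex
$$
\sH(F,\mls F):=\pr_{T*}R\mls Hom(\pr_W^*F,\mls F)
$$
is perfect and commutes with base change. Near a point $t$ it is therefore represented by a bounded complex $E$ of finite free modules whose differential $\partial$ vanishes at $t$. We call $E$ a \emph{minimal model} at $t$. It satisfies $E^i\otimes k(t)=\Ext^i(F,\mls F_t)$.
\end{pg}

Extending the identity in a family is also the idea of the proof of \cite[4.1]{Pol2}, in the case $\Ext^1=0$.

\begin{lem}\label{L:count}
Let $I$ be the set of points $t\in T$ with $\mls F_t\simeq F$.

(i) The set $I$ is constructible.

(ii) Suppose that $\mls F_t=F$. Let $\theta$ be an endomorphism of $\sH(F,\mls F)$ whose action on the fiber at $t$ fixes $\mathrm{id}_F$, and put $m=\dim\Ext^1(F,F)_1$. Then $I$ has dimension at least $\dim T-m$ at $t$.
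\end{lem}

\begin{proof}
Over any base change of $T$, the cone of a morphism from the constant family $F$ to $\mls F$ has support proper over the base. The locus where such a morphism is an isomorphism is therefore open.

For (i), stratify $T$ by affine varieties on which $\sH(F,\mls F)$ has locally free cohomology sheaves. Over a stratum the spaces $\Hom(F,\mls F_t)$ form a vector bundle, which carries a tautological morphism. The set $I$ meets the stratum in the image of an open subset of this bundle.

For (ii), represent $\theta$ by a chain map of a minimal model $E$ at $t$. By Hensel's lemma, on an affine \'etale neighborhood of $t$ the characteristic polynomial of $\theta$ on $\bigoplus E^i$ is a product $f_1f_2$ of comaximal factors, where at $t$ the only root of $f_1$ is $1$ and $f_2(1)\neq0$. Then $E':=\ker f_1(\theta)$ is a direct summand of the complex $E$, with $E^{\prime i}\otimes k(t)=\Ext^i(F,F)_1$. Lift $\mathrm{id}_F$ to $u\in E^{\prime0}$ and let $T'$ be the zero scheme of $\partial u\in E^{\prime1}$. It contains $t$, and has codimension at most $m$ there. Over $T'$ the element $u$ is a cocycle. It thus defines a morphism from the constant family to $\mls F|_{T'}$, which is the identity at $t$ and hence an isomorphism near $t$.
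\end{proof}

\begin{pg}\label{P:orbit}
Suppose that a smooth algebraic group $\Gamma$ acts on the set of isomorphism classes of objects with proper support, and that \'etale locally on $\Gamma$ the objects $\gamma F$ are the fibers of a family. The stabilizer of $F$ is a constructible subgroup, hence closed, and we give it the reduced structure. By \ref{L:count} (ii) with $\theta=\mathrm{id}$, \emph{its codimension in $\Gamma$ is at most $\ext^1(F)$.}
\end{pg}

We write $D_Z$ for the full subcategory of complexes with set-theoretic support in $Z$.

\begin{lem}\label{L:formal}
(i) If $w$ is a point of a smooth variety $W$ of dimension $d$, then $D_w(W)\simeq D_0(\bA^d)$.

(ii) Let $Y$ be an abelian variety, $\beta\in\Br(Y)$, and $C\subset Y$ an abelian subvariety of codimension $n$. If $\beta=0$ or $\dim C\leq1$, then
$$
D_C(Y,\beta)\simeq D_{C\times\{0\}}(C\times\bA^n).
$$
These equivalences preserve skyscraper sheaves. For $\beta=0$ the second one commutes with pushforward from $C$.
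\end{lem}

\begin{proof}
Let $f:W'\to W$ be a flat morphism of regular noetherian schemes which is an isomorphism over a closed subscheme $Z$, and hence over its infinitesimal neighborhoods. Then $f^*$ is an equivalence on the categories $D_Z$, twisted or not. Indeed, $R\mls Hom$ of two objects is an untwisted complex supported on $Z$, whose cohomology is unchanged by $f^*$, and both categories are generated by sheaves on $Z$. Applying this to completed local rings gives (i).

For (ii), let $R\simeq k[[x_1,\dots,x_n]]$ be the completed local ring of $Y/C$ at $0$. The $C$-torsor $Y\times_{Y/C}\Spec R$ has a section by Hensel's lemma, so it is isomorphic to $C\times\Spec R$. It maps flatly to $Y$ and to $C\times\bA^n$. It remains to see that $\beta$ vanishes on it when $\dim C\leq1$. By Tsen's theorem there is a twisted invertible sheaf on $C$. It lifts to all infinitesimal neighborhoods because $H^2(C,\mls O_C)=0$. Twisted sheaves are modules over an Azumaya algebra, so the lifts algebraize by Grothendieck's existence theorem.
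\end{proof}

For a coherent sheaf $Q$ on $C$ and the inclusion $j:C\times\{0\}\hookrightarrow C\times\bA^n$, the K\"unneth formula gives
\begin{equation}\label{E:kunneth}
\ext^1(j_*Q)=\ext^1(Q)+n\dim\End(Q).
\end{equation}

\section{Stabilizers}\label{S:stab}

\begin{pg}\label{P:G}
In \ref{P:G}--\ref{L:nu} the field $k$ is arbitrary. Let $\mls X\to X$ be a $\Gm$-gerbe with class $\alpha$. Consider the stack whose $T$-points are pairs $(a,\sigma)$, with $a\in A(T)$ and $\sigma$ an automorphism of the $\Gm$-gerbe $\mls X_T$ covering $t_a$. It is a $\Gm$-gerbe over an fppf sheaf of groups $\mathbf{Aut}$. Pairs with $a=0$ are given by line bundles, so there is an exact sequence
$$
0\to\Pic_X\to\mathbf{Aut}\to A.
$$
The following description is due to Olsson \cite{Olsson} in characteristic $0$; for positive characteristic see Olander \cite{Olander}. We recall the argument.
\end{pg}

\begin{lem}
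The sheaf $\mathbf{Aut}$ is an algebraic space, and its identity component $G$ is an abelian variety which is an extension of $A$ by $A^t$. If $\alpha=0$ then $G=A\times A^t$.
\end{lem}

\begin{proof}
The case $\alpha=0$ is clear. In general, lift $\alpha$ to $\tilde\alpha\in H^2_{\rm fppf}(X,\mu_N)$ for some $N$, and let $f:X\to\Spec k$ be the structure map. Since $X$ is projective, the sheaf $R^2f_*\mu_N$ is an affine group scheme of finite type, by a theorem of Bragg and Olsson \cite{BO}. The morphism $A\to R^2f_*\mu_N$ given by $a\mapsto t_a^*\tilde\alpha-\tilde\alpha$ is therefore zero. It follows that $\mathbf{Aut}$ is a $\Pic_X$-torsor over $A$. Over $\bar k$ its quotient by $A^t=\Pic^0_X$ is a torsor under the N\'eron--Severi group, which is free of finite rank. This torsor is trivial because $A$ is normal. So $G$ is an $A^t$-torsor over $A$, and is smooth, proper and connected.
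\end{proof}

\begin{pg}
Let $\mls G\to G$ be the restriction of the gerbe of pairs. Since $G$ is commutative, the two composites of the two universal automorphisms over $\mls G\times\mls G$ have the same image in $G$. They thus differ by a line bundle on $\mls G\times\mls G$. The inertia acts trivially on this line bundle, so it descends to a line bundle $\mls N$ on $G\times G$, trivial along both axes. We obtain a homomorphism
$$
\nu:G\to G^t,\qquad s\mapsto\mls N_s:=\mls N|_{\{s\}\times G}.
$$
\end{pg}

\begin{lem}\label{L:nu}
The map $\nu$ is an isogeny.
\end{lem}

\begin{proof}
We check injectivity on $\bar k$-points. Commuting a translation past the Poincar\'e bundle shows that, up to taking inverses, the restrictions of $\mls N$ to $G\times A^t$ and $A^t\times G$ are pullbacks of the Poincar\'e bundle. Suppose that $\mls N_s$ is trivial. Restricting it to $A^t$ shows that $s$ maps to $0$ in $A$, so $s\in A^t$. Then $\mls N_s^{\pm1}$ is the pullback along $G\to A$ of the line bundle $s$. As $G\to A$ is an $A^t$-torsor, $s=0$.
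\end{proof}

\begin{pg}
Let $k$ again be algebraically closed, and identify $X$ with $A$. The group $G(k)$ acts by pullback on isomorphism classes in $D(A,\alpha)$, through exact autoequivalences of the category of twisted sheaves. Pullback by the universal automorphism gives a family $\mls U(F)$ over $\mls G$ with fibers $gF$. By \ref{P:orbit} the stabilizer of $F$ is closed. Its identity component is an abelian subvariety $S_F\subset G$, and we put
$$
c(F):=d-\dim S_F.
$$
For an abelian subvariety $S\subset G$, the inclusion $\nu(S)\subset G^t$ is dual to a surjection $G\to\nu(S)^t$. Let $S^\perp$ be the reduced identity component of its kernel. It has dimension $2d-\dim S$.
\end{pg}

The determinant argument in the next proof is adapted from \cite[\S6]{dJO}.

\begin{lem}\label{L:supp}
Let $F,F'\in D(A,\alpha)$, and let $S\subset S_F\cap S_{F'}$ be an abelian subvariety. Then the set of $g\in G$ with $\Ext^*(F,gF')\neq0$ lies in finitely many translates of $S^\perp$.
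\end{lem}

\begin{proof}
The set in question is the support of the twisted perfect complex $K:=\sH(F,\mls U(F'))$ on $G$. By the definition of $\mls N$, we have $s\,\mls U(F')\simeq\mls U(sF')\otimes\mls N_s^{\pm1}$ for $s\in G$. Applying $s\in S$ to both arguments of $\sH$ therefore gives $K\simeq K\otimes\mls N_s$.

Let $f:B\to G$ be a map from a smooth connected projective curve into the support of $K$. The gerbe $\mls G$ is trivial over $B$, and some cohomology sheaf of $f^*K$ has rank $r>0$. Its determinant shows that $f^*\mls N_s^{\otimes r}$ is trivial for all $s\in S$. Since $S(k)$ is divisible, the map $\nu(S)\to\Pic^0_B$ is zero. Dually, $B\to\nu(S)^t$ is constant. Hence the support of $K$ has finite image in $\nu(S)^t$.
\end{proof}

\begin{prop}\label{P:c}
Let $F\neq0$. Then $S_F\subset S^\perp$ for every abelian subvariety $S\subset S_F$. Moreover
$$
c(F)\geq0\qquad\text{and}\qquad\ext^1(F)\geq d+c(F).
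$$
\end{prop}

\begin{proof}
We have $\Hom(F,gF)\neq0$ for $g\in S_F$, and $S_F$ is connected. So the first statement follows from \ref{L:supp}. For $S=S_F$ it gives $\dim S_F\leq d$. The last inequality is \ref{P:orbit}.
\end{proof}

\begin{lem}\label{L:factor}
Let $k$ be arbitrary and let $F\in D(X,\alpha)$ be nonzero. Then $c(F_{\bar k})$ is the dimension of an abelian subvariety of $A$ defined over $k$.
\end{lem}

\begin{proof}
The subvariety $S_{F_{\bar k}}\subset G_{\bar k}$ is stable under $\mathrm{Aut}(\bar k/k)$. Abelian subvarieties of $G_{\bar k}$ are defined over the separable closure of $k$, by Chow's theorem \cite[\S3]{Conrad}. Hence $S_{F_{\bar k}}$ descends to some $S\subset G$. By \ref{P:c} the surjection $G\to\nu(S)^t$ kills $S$. Now $\nu(S)^t$ is isogenous to $S$, and $G$ is isogenous to $A^2$. By Poincar\'e reducibility $S^2$ is an isogeny factor of $A^2$, so $S$ is an isogeny factor of $A$. A complement has dimension $c(F_{\bar k})$.
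\end{proof}

\begin{pg}\label{P:stable}
Fix an ample line bundle $\mls O(1)$ on $A$ and a nonzero twisted vector bundle $\mls V$. Define Gieseker stability of pure twisted sheaves $Q$ using the Hilbert polynomial $m\mapsto\chi(\mls V^\vee\otimes Q(m))$. As in the untwisted case \cite[Chapter 1]{HL}, the torsion, Harder--Narasimhan and Jordan--H\"older filtrations attach to each nonzero sheaf a finite nonempty set of isomorphism classes of \emph{stable factors}. Stable sheaves are simple, and a nonzero map between stable sheaves with the same Hilbert polynomial is an isomorphism.

Since $G$ is connected, it preserves Hilbert polynomials. So $S_Q(k)$ permutes the stable factors of $Q$. A divisible group acts trivially on a finite set, and therefore \emph{$S_Q\subset S_P$ for every stable factor $P$ of $Q$.}
\end{pg}

\section{Moduli of semi-homogeneous sheaves}\label{S:mod}

Equivalences of the following kind go back to Mukai and to Polishchuk \cite{Pol1}. See \cite{Lane} for $\alpha=0$ in any characteristic, and \cite{Li} for arbitrary $\alpha$ in characteristic $0$. We give a proof covering all cases, using commutative algebra in the manner of \cite{BM}.

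\begin{prop}\label{P:FM}
Let $P$ be a stable twisted sheaf with $c(P)=0$. There are a quotient abelian variety $q:G\to Y$, whose kernel has reduced identity component $S_P$, a class $\beta\in\Br(Y)$, and an equivalence
$$
\Psi:D(Y,\beta)\to D(A,\alpha)\qquad\text{with}\qquad\Psi(\mls O_{q(g)})\simeq gP.
$$
\end{prop}

\begin{proof}
The stack of simple twisted sheaves on $A$ is a $\Gm$-gerbe over an algebraic space $\mathrm{Spl}$, locally of finite type \cite{AK,Lieblich}, on which $G$ acts. Let $Y$ be the quotient of $G$ by the scheme-theoretic stabilizer of $[P]$. Then $Y$ has dimension $d$ and $Y\to\mathrm{Spl}$ is a monomorphism. The universal sheaf gives a twisted family $\mls P$ over $Y$, with fibers $P_y$. It is the kernel of a functor $\Psi$, for a suitable $\beta$, with $\Psi(\mls O_y)=P_y$. By duality $\Psi$ has both adjoints, and the left adjoint is $\Psi^L(F)=\sH(F,\mls P)^\vee$.

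Fix $y$ and put $Q=\Psi^L(P_y)$. By \ref{P:c} we have $S_P^\perp=S_P$, so $Q$ has finite support by \ref{L:supp}. The groups $\Ext^i(P_y,P_{y'})$ vanish for $i\notin[0,d]$. Hence $Q$ is \'etale locally a complex of free modules in degrees $[-d,0]$ with cohomology of finite length. By the acyclicity lemma \cite{PS}, such a complex over a regular local ring of dimension $d$ has cohomology only in degree $0$. So $Q$ is a sheaf.

By stability, $\Hom(Q,\mls O_{y'})=\Hom(P_y,P_{y'})$ is $k$ for $y'=y$ and is zero otherwise. Thus $Q\simeq\mls O_Z$ for a finite subscheme $Z$ supported at $y$. In a minimal model $E$ of $\sH(P_y,\mls P)$ at $y$, the scheme $Z$ is the zero scheme of $\partial u$, where $u$ generates $E^0$. As in the proof of \ref{L:count}, the family $\mls P$ is constant over $Z$. Since $Y\to\mathrm{Spl}$ is a monomorphism, $Z$ is the reduced point $y$.

The counit $\Psi^L\Psi(\mls O_y)\to\mls O_y$ is nonzero, so it is an isomorphism. It follows that, for every $K$, the cone of the unit $K\to\Psi^R\Psi(K)$ is right orthogonal to all $\mls O_y[i]$, and so vanishes. Thus $\Psi$ is fully faithful.

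The Serre functor of $D(A,\alpha)$ is $[d]$, so the image of $\Psi$ is an orthogonal direct summand. But $D(A,\alpha)$ is indecomposable: an indecomposable twisted vector bundle maps nontrivially to each skyscraper sheaf, so all skyscraper sheaves lie in the same summand. Hence $\Psi$ is an equivalence.
\end{proof}

\begin{lem}\label{L:P}
For every nonzero $F\in D(A,\alpha)$ there is a stable standard sheaf $P$ with $c(P)=0$ and $S_F\subset S_P$.
\end{lem}

\begin{proof}
Let $H$ be the image of $S_F$ in $A$. Choose a nonzero cohomology sheaf of $F$ and an $H$-orbit $Z$ in its support. Let $Q\neq0$ be the underived restriction of this sheaf to $Z$, regarded as a sheaf on $A$. Then $Q$ is fixed by $S_F$. It is also fixed by $(A/H)^t\subset A^t$, since these line bundles are trivial on $Z$. These two subvarieties generate a subvariety of $G$ of dimension at least $\dim H+\dim A/H=d$.

Let $P$ be a stable factor of $Q$. By \ref{P:stable} and \ref{P:c} we have $S_F\subset S_P$ and $c(P)=0$. Moreover $P$ is an $\mls O_Z$-module, and it is invariant under $S_F$, which acts transitively on $Z$. So $P$ is a simple semi-homogeneous vector bundle on $Z$.
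\end{proof}

\begin{prop}\label{P:reduce}
Let $F\in D(A,\alpha)$ be indecomposable with $c:=c(F)\leq1$. There are an abelian variety $C$ of dimension $c$ and an indecomposable object $M\in D_{C\times\{0\}}(C\times\bA^{d-c})$ such that $\Ext^*(M,M)\simeq\Ext^*(F,F)$. If $M$ is a shift of a skyscraper sheaf then $F$ is standard.
\end{prop}

\begin{proof}
Choose $P$ as in \ref{L:P} and $\Psi$ as in \ref{P:FM}. Put $S=S_F$ and $C=q(S^\perp)$. By \ref{P:c} applied to $P$, we have $S_P\subset S^\perp$. So
$$
\dim C=(2d-\dim S)-d=c.
$$
The point $q(g)$ lies in the support of $\Psi^{-1}(F)$ if and only if $\Ext^*(gP,F)\neq0$. By \ref{L:supp} this support lies in finitely many translates of $C$, and by indecomposability in only one. After a translation of $Y$, we take for $M$ the object corresponding to $\Psi^{-1}(F)$ under \ref{L:formal} (ii). If $M$ is a shifted skyscraper sheaf then $F$ is a shift of some $gP$, which is standard.
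\end{proof}

\section{Tori and weights}\label{S:tori}

The first lemma is well known. We include a proof valid in every characteristic.

\begin{lem}\label{L:torus}
Let $n\geq2$. A reduced closed subgroup $H\subset\SL_n$ of codimension at most $n-1$ contains a maximal torus of $\SL_n$.
\end{lem}

\begin{proof}
We may assume that $H$ is connected. If $H$ preserves a subspace of dimension $a$ with $0<a<n$, it lies in a parabolic subgroup of codimension $a(n-a)\geq n-1$, and so equals it. Otherwise $k^n$ is irreducible and $H$ is reductive. Diagonalize a maximal torus $T$ of $H$, and suppose that $\dim T\leq n-2$.

Join $i$ and $j$ by an edge if the elementary matrices $e_{ij}$ and $e_{ji}$ both lie in $\Lie H$. In that case $e_{ii}-e_{jj}$ lies in the zero weight space of $\Lie H$, which is $\Lie T$. As $\dim T\leq n-2$, the graph is disconnected. So at most $(n-1)(n-2)$ ordered pairs $(i,j)$ are edges.

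Each root of $H$ is the $T$-weight of some $e_{ij}$ with $i\neq j$. If it is the weight of only one, then $(i,j)$ is an edge, because its negative is also a root. The number $u$ of such roots is thus at most $(n-1)(n-2)$, and the total number of roots is at most
$$
u+\tfrac12\bigl(n(n-1)-u\bigr)\leq(n-1)^2.
$$
Then $\dim H\leq(n-2)+(n-1)^2=\dim\SL_n-n$, a contradiction.
\end{proof}

\begin{pg}\label{P:lambda}
Let $n\geq2$ and $\delta=(1,\dots,1)\in\mathbf Z^n$. Suppose given $\lambda\in(k^\times)^n$ such that, for $a\in\mathbf Z^n$,
$$
\lambda^a=1\iff a\in\mathbf Z\delta.
$$
Such a $\lambda$ exists if $k$ is uncountable. Let $R=k[[y_1,\dots,y_n]]$, with maximal ideal $\fm$, and let $\tau$ be the automorphism $y_i\mapsto\lambda_iy_i$. It fixes $z:=y_1\cdots y_n$.

The next lemma is an analogue, for complexes and for the torus of $\SL_n$, of sorting the tangent vectors to the Hilbert scheme at a monomial ideal by the signs of their weights \cite{Haiman,RS}.
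\end{pg}

\begin{lem}\label{L:weights}
Let $E$ be a bounded complex of finite free $R$-modules with cohomology of finite length, and let $\theta$ be a $\tau$-semilinear automorphism of $E$. Let $\mu$ be the dimension of the kernel of $z$ on $H^n(E)_1$. Then
$$
\sum_{w\neq1}\dim(E^1/\fm E^1)_w\geq n\mu.
$$
\end{lem}

\begin{proof}
The generalized eigenspace decompositions of the spaces $E^1/\fm^sE^1$ are compatible as $s$ varies. By completeness there are a basis $b_1,\dots,b_m$ of $E^1$ and scalars $w_1,\dots,w_m$ such that $b_i$ maps to $(E^1/\fm^sE^1)_{w_i}$ for all $s$. For $1\leq j\leq n$ put
$$
\Lambda_j:=\{\lambda^{-a}\ :\ a\in\mathbf Z^n,\ a_j>a_l\text{ for all }l\neq j\}.
$$
The condition on $a$ is invariant under adding $\delta$, so the sets $\Lambda_j$ are disjoint and do not contain $1$. It suffices to show that for each $j$ at least $\mu$ indices $i$ satisfy $w_i\in\Lambda_j$.

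Fix $j$, and choose $N\geq1$ such that $y_j^N$ kills $H^n(E)$. Then $H^n(E)$ injects into $H^n(E/y_j^NE)$. The local cohomology of $R/y_j^N$ with respect to the $y_l$ with $l\neq j$ is concentrated in degree $n-1$. There it is the module $J$ with basis the monomials
$$
y^a,\qquad 0\leq a_j<N,\qquad a_l<0\ \text{ for }l\neq j.
$$
Since $E/y_j^NE$ has cohomology of finite length, tensoring it with the extended \v Cech complex on these $y_l$ does not change its cohomology. We obtain an injection
$$
H^n(E)\hookrightarrow H^n(E/y_j^NE)\simeq H^1(E\otimes_RJ)
$$
which commutes with $z$ and $\theta$. The action of $\theta$ on $E\otimes J$ is locally finite. Hence $H^n(E)_1$ is a subquotient of the $k[z]$-module $(E^1\otimes J)_1$.

Each $y^a\in J$ is killed by a power of $\fm$, so $b_i\otimes y^a$ lies in $(E^1\otimes J)_{w_i\lambda^a}$. Therefore $(E^1\otimes J)_1$ has as basis the $b_i\otimes y^a$ with $w_i\lambda^a=1$. For fixed $i$ there are no such $a$ unless $w_i\in\Lambda_j$. If there are any, they form a string $a,a+\delta,\dots,a+r\delta$, and the corresponding basis vectors span a cyclic $k[z]$-module. So $(E^1\otimes J)_1$ is generated by $\#\{i:w_i\in\Lambda_j\}$ elements. As $k[z]$ is a principal ideal domain, the same number suffices for any subquotient. But $z$ is nilpotent on $H^n(E)_1$, so this module needs $\mu$ generators.
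\end{proof}

\section{Complexes supported on a point or an elliptic curve}\label{S:loc}

\begin{thm}\label{T:local}
Let $C$ be an abelian variety of dimension $c\leq1$, let $n\geq0$, and suppose that $d:=c+n\geq1$. Let $M\in D_{C\times\{0\}}(C\times\bA^n)$ be indecomposable with $\ext^1(M)<2d$. Then $M\simeq j_*Q[r]$ for an integer $r$ and a simple sheaf $Q$ on $C$.
\end{thm}

The proof occupies this section.

\begin{pg}
Put $V=\bA^n$ and $W=C\times V$. Let $p:W\to C$ be the projection, and let
$$
\mathcal B:=\End_{D(C)}(p_*M).
$$
The coordinates of $V$ act on $M$ and give commuting nilpotent elements $x_1,\dots,x_n\in\mathcal B$.

It suffices to prove that $\mathcal B=k$. Indeed, $p_*M$ is then a shift of a simple sheaf, because $\dim C\leq1$. The functor $p_*$ is exact and faithful on sheaves supported on $C\times\{0\}$. So $M$ is a shift of a sheaf, on which the $x_i$ act as zero.

The hypotheses and the equality $\mathcal B=k$ are unaffected by passing to a larger algebraically closed field, so we assume that $k$ is uncountable. In \ref{P:step1}--\ref{P:step3} we also assume that \emph{the stabilizer of $p_*M$ in $C\times C^t$ is finite.} This is automatic if $c=0$.
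\end{pg}

\begin{pg}\label{P:step1}
The group $\Gamma=C\times C^t\times(V\rtimes\SL_n)$ acts on objects of $D(W)$ with proper support. An element which fixes $M$ preserves its support, and so has zero component in $V$. Its component in $C\times C^t$ fixes $p_*M$. The identity component $H$ of the stabilizer of $M$ therefore lies in $\SL_n$, and \ref{P:orbit} gives
\begin{equation}\label{E:codim}
2c+n+\operatorname{codim}(H,\SL_n)\leq\ext^1(M)\leq2c+2n-1.
\end{equation}
In particular $n\geq1$.

Suppose that $n=1$, so that $\ext^1(M)=2c+1$. If $c=0$, then $M$ is a shift of $k[x]/(x^a)$ with $a=\ext^1(M)=1$, and we are done. If $c=1$, we may regard $M$ as a complex on the abelian surface $C\times C$, by \ref{L:formal}. Then $\chi(M,M)$ is even by Riemann--Roch, and is congruent to $\ext^1(M)$ modulo $2$ by Serre duality. This contradicts $\ext^1(M)=3$.

From now on $n\geq2$. By \eqref{E:codim} and \ref{L:torus}, after a linear change of coordinates $H$ contains the diagonal torus. Choose $\lambda$ as in \ref{P:lambda}, let $t\in H$ be the element with $t^*x_i=\lambda_ix_i$, and fix an isomorphism
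$$
\varphi:t^*M\to M.
$$
It induces an operator $\theta(u)=\varphi\circ t^*u\circ\varphi^{-1}$ on $\Ext^*(M,M)$, which fixes the identity. Since $pt=p$, it also induces a unit $\bar\varphi\in\mathcal B$, and
\begin{equation}\label{E:conj}
\bar\varphi x_i\bar\varphi^{-1}=\lambda_ix_i.
\end{equation}
\end{pg}

\begin{pg}
We bound separately the two parts of $\Ext^1(M,M)$ on which $\theta$ has eigenvalue $1$ and eigenvalues different from $1$.

First, the action of $t$ commutes with that of $C\times C^t$. So $\varphi$ induces an automorphism of $\sH(M,\mls U(M))$, where $\mls U(M)$ is the family of the $gM$ with $g\in C\times C^t$. Its fiber at the origin is $\theta$. Only finitely many $g$ fix $M$, so \ref{L:count} (ii) gives
\begin{equation}\label{E:one}
\dim\Ext^1(M,M)_1\geq2c.
\end{equation}

Next, let $p_1,p_2:W\times V\to W$ be the maps $p_1(b,x,y)=(b,x)$ and $p_2(b,x,y)=(b,x+y)$. Then $p_2^*M$ is a family over $V=\Spec k[y_1,\dots,y_n]$, and $\sH(M,p_2^*M)$ is supported at $0$. Let $E$ be the completion of a minimal model at $0$, so that $E^1/\fm E^1=\Ext^1(M,M)$.

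The maps $p_1,p_2$ identify $W\times V$ with $W\times_CW$. The map $p_2$ is finite on the support of $p_1^*M$. Its relative canonical bundle is trivialized by $p_1^*(dx_1\wedge\dots\wedge dx_n)$. Duality and base change give
\begin{align*}
\RHom(p_1^*M,p_2^*M)&\simeq\RHom_W(p_{2*}p_1^*M,M)[-n]\\
&\simeq\RHom_W(p^*p_*M,M)[-n]\simeq\RHom_C(p_*M,p_*M)[-n].
\end{align*}
Hence $H^n(E)\simeq\mathcal B$. Since $y_i=p_2^*x_i-p_1^*x_i$, the element $y_i$ acts on $\mathcal B$ by $u\mapsto x_iu-ux_i$.

Let $t$ act diagonally on $W\times V$. This action is compatible with $p_1$ and $p_2$, so $\varphi$ induces a $\tau$-semilinear automorphism of $E$ in the derived category. By minimality it is represented by an automorphism $\theta$ of the complex $E$, which reduces modulo $\fm$ to the operator of \ref{P:step1}. As $\det t=1$, the trivialization used above is $t$-invariant. So $\theta$ acts on $H^n(E)=\mathcal B$ as conjugation by $\bar\varphi$. Combining \ref{L:weights} with \eqref{E:one}, we find
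$$
\ext^1(M)\geq2c+n\mu,\qquad\mu:=\dim\ker(z:\mathcal B_1\to\mathcal B_1).
$$
Since $\ext^1(M)<2c+2n$, we have $\mu\leq1$. The element $1$ lies in this kernel, so the kernel is $k\cdot1$.
\end{pg}

\begin{pg}\label{P:step3}
By \eqref{E:conj}, the element $\zeta=x_1\cdots x_n$ lies in $\mathcal B_1$. It commutes with the $x_i$, so it is killed by $z$. Hence $\zeta$ is a scalar, and being nilpotent it is zero. The element $\bar\varphi$ also lies in $\mathcal B_1$, and \eqref{E:conj} gives
$$
z\cdot\bar\varphi=\prod_{i=1}^n(1-\lambda_i)\,\zeta\bar\varphi=0.
$$
So $\bar\varphi$ is a scalar, and $\mathcal B_1=\mathcal B$. Since $\lambda_i\neq1$, equation \eqref{E:conj} now forces $x_i=0$ for all $i$. Thus $z$ acts as zero on $\mathcal B$, and $\mathcal B=k$. This proves \ref{T:local} when the stabilizer of $p_*M$ is finite, and in particular for $c=0$ in every dimension.
\end{pg}

\begin{pg}
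Finally, suppose that $c=1$ and that $p_*M$ is fixed by an abelian subvariety $S\subset C\times C^t$ of positive dimension. By \ref{P:stable}, $S$ fixes the stable factors of the cohomology sheaves of $p_*M$. If $Q$ and $Q'$ are two of them, then $\Ext^*(Q,gQ')=0$ for general $g$, by \ref{L:supp}. So $\chi(Q,Q')=0$, and the vectors (rank, degree) of all these factors are proportional.

The Fourier transform of $C$ and tensor products with line bundles act on these vectors through generators of $\SL_2(\mathbf Z)$. Some composite $\Theta$ of these functors and their inverses therefore sends all the stable factors to objects of rank $0$. These objects are simple, so they are shifts of torsion sheaves. Hence $\Theta(p_*M)$ has finite support.

Performing the same operations relative to $V$ gives an autoequivalence $\Theta_W$ of $D_{C\times\{0\}}(W)$ with $p_*\Theta_W\simeq\Theta p_*$. The indecomposable object $\Theta_W(M)$ has finite support, so it is supported at one point. By \ref{L:formal} (i) and the case $c=0$ in dimension $d$, it is a shift of a skyscraper sheaf. Therefore $\mathcal B\simeq\End(p_*\Theta_W(M))=k$, and \ref{T:local} is proved. \qed
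\end{pg}

\section{Proof of \ref{T:main}}\label{S:proof}

The field $k$ is again arbitrary. The number $\ext^1(F)$ is unchanged by passing to $\bar k$.

\begin{pg}\label{P:descent}
We first note that $F$ is standard if $F_{\bar k}$ is. In that case $F$ is a shift of a sheaf. Let $Z$ be its scheme-theoretic support, and let $H\subset A$ be the stabilizer group scheme of $Z$. Their formation commutes with field extension. So $H$ is an abelian subvariety, $Z$ is an $H$-torsor, and the sheaf is the pushforward of a geometrically simple semi-homogeneous vector bundle on $Z$.
\end{pg}

\begin{pg}
Assume (a), and put $c=c(F_{\bar k})$. By \ref{P:c} we have $0\leq c<e(A)$. By \ref{L:factor} and the definition of $e(A)$, this forces $c\leq1$. Also $\ext^1(F)<2d$, since $e(A)\leq d$. By \ref{P:descent} we may now replace $k$ by $\bar k$.

Each nonzero direct summand of $F$ contributes at least $d$ to $\ext^1(F)$, by \ref{P:c}. So $F$ is indecomposable. Let $M$ be as in \ref{P:reduce}. By \ref{T:local} we have $M\simeq j_*Q[r]$ with $Q$ a simple sheaf on $C$. Riemann--Roch gives $\ext^1(Q)=c$, so $\ext^1(F)=d$ by \eqref{E:kunneth}. Now \ref{P:c} shows that $c=0$. Thus $M$ is a shift of a skyscraper sheaf and $F$ is standard, which is (c).
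\end{pg}

\begin{pg}
Assume (c). We may suppose that $k=\bar k$ and that $F=i_*\mls E$, with $\mls E$ of rank $\rho$ on the $H$-torsor $Z$. Let $a\in H$ and let $g\in G$ lie over $a$. Two lifts of $t_a$ to the gerbe over $Z$ differ by a line bundle, so $g\mls E\simeq\mls E\otimes\mls L$ for some $\mls L\in\Pic(Z)$. The preimage of $H$ in $G$ is connected. Hence $\det(\mls E^\vee\otimes g\mls E)\simeq\mls L^{\otimes\rho^2}$ is algebraically trivial, and so $\mls L\in\Pic^0(Z)$. Thus $\mls L$ extends to a point of $A^t$, and the stabilizer of $F$ surjects onto $H$. It also contains $(A/H)^t$, so $c(F)=0$.

The object $M$ of \ref{P:reduce} is then supported at a point, with $\End(M)=k$ and $\Ext^{<0}(M,M)=0$. Such a complex is a shift of a skyscraper sheaf, by the argument of \cite[4.5]{Huybrechts}. Indeed, a nonzero map from its top to its bottom cohomology module shows that it lies in one degree, and a module of length greater than $1$ supported at a point has a nonscalar endomorphism. So $\ext^1(F)=d$, which is (b).

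Clearly (b) implies (a). The following example proves the last assertion, and completes the proof of \ref{T:main}. \qed
\end{pg}

\begin{example}
If $d=1$, the structure sheaf of the divisor $2[0]$ has $\ext^1=2$.

Suppose that $d\geq2$. Let $i:B\hookrightarrow A$ be an abelian subvariety of dimension $e=e(A)$, and let $\mls I\subset\mls O_B$ be the ideal sheaf of the origin. Since $e\geq2$, we have $\End(\mls I)=\Hom(\mls I,\mls O_B)=k$ and $\Ext^1(\mls O_0,\mls O_B)=0$. The map $\Ext^2(\mls O_0,\mls O_B)\to H^2(B,\mls O_B)$ is injective by Serre duality. Hence $\Ext^1(\mls I,\mls O_B)\simeq H^1(B,\mls O_B)$ has dimension $e$. The exact sequence
$$
0\to\Hom(\mls I,\mls O_0)\to\Ext^1(\mls I,\mls I)\to\Ext^1(\mls I,\mls O_B)
$$
gives $\ext^1(\mls I)\leq2e$. By \ref{L:formal} (ii) and \eqref{E:kunneth}, applied over $\bar k$,
$$
\ext^1(i_*\mls I)\leq2e+(d-e)=d+e.
$$
The sheaf $\mls I$ is not locally free, so $i_*\mls I$ is not standard, and equality holds because (a) implies (c). This sheaf is simple and has no negative self-extensions. For $d\geq2$ the bound in \ref{T:main} therefore remains optimal even if one keeps the first two conditions in $(*)$.
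\end{example}

\end{document}
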